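\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\tB}{\tau^{\rm B}}
\newcommand{\tL}{\tau^{\rm TL}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Toda-type hierarchies that solve large BKP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the reduction of type $(k_1,\dots ,k_r)$, $r\geq 2$, of the
multi-component KP hierarchy solves the large BKP hierarchy after a linear change of
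times if and only if $k_1+\dots +k_r$ is $2$ or $4$. Zabrodin's theorem on the Toda
chain is the case $(1,1)$. The other cases include the $2\times 2$ matrix Toda chain and
the bigraded Toda hierarchies of types $(2,2)$ and $(3,1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Zabrodin \cite{Z26} recently showed that every tau-function of the Toda chain gives a
tau-function of the large BKP hierarchy. This is the lattice counterpart of Alexandrov's
theorem on KdV and small BKP \cite{A21}. The first problem left open in \cite{Z26} is the
extension to multi-component and matrix hierarchies. In this paper we find exactly which
of the standard reductions admit such an extension, and give it explicitly when it exists.

The Toda chain is the smallest member of a large family. For positive integers
$\bk =(k_1,\dots ,k_r)$, the $r$-component KP hierarchy has a reduction of type $\bk$
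\cite{JM83,KL23}. We call $N=k_1+\dots +k_r$ its number of sheets; the underlying Lie
algebra is the loop algebra of $\mathfrak{sl}_N$. We always assume $r\geq 2$, so that
there is a discrete variable. Type $(1,1)$ is the Toda chain. Type $(k,l)$ is the bigraded
reduction of the 2D Toda lattice \cite{UT84,C06}. Type $(1,\dots ,1)$ with $r=2M$ is the
$M\times M$ matrix Toda chain, that is, the 1D reduction of the $M$-component Toda
lattice \cite{UT84,TZ25}.

The large BKP hierarchy \cite{JM83,KL98} has one discrete variable $n$ and times
$\T =\{T_1,T_2,\dots \}$. On each of the sublattices of even and odd $n$ it contains the
DKP hierarchy, or Pfaff lattice \cite{HO91,AHM99}. Before \cite{Z26}, Kodama and Pierce
\cite{KP08} had found the Toda chain among the even flows of the Pfaff lattice. In the
continuous case, the relation between KdV and small BKP was studied through low-rank
isomorphisms of Lie algebras in \cite{DJKM82,X22}.

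The result we extend is the following. Its normalization of the Toda chain tau-function
is recalled in Section \ref{sec:ex}.

\begin{theorem}[\cite{Z26}]\label{th:Z}
If $\hat\tau^{\rm TC}(s,\T)$ is a tau-function of the Toda chain, then
$\exp \bigl(\frac12\sum_k kT_k^2\bigr)\,\hat\tau^{\rm TC}(\lceil n/2\rceil ,\T /2)$
is a tau-function of large BKP.
\end{theorem}

A tau-function $\tau (\bs ,\bt )$ of type $\bk$ depends on $\bs\in\ZZ^r$ with
$\sum_a s_a=0$ and on times $\bt =\{t_{a,i}\}$, $1\leq a\leq r$, $i\geq 1$.
By a {\it substitution} we mean a rule
\begin{equation}\label{sub}
\tB (n,\T )=G(n,\T )\,\tau \bigl(\bs (n),A\T \bigr),\qquad n\in 2\ZZ ,
\end{equation}
whose data do not depend on $\tau$. Here $\bs (n)$ is any sequence of lattice points,
$G(n,\T )$ is any power series with $G(n,0)\neq 0$, and $A$ is a linear map under which
each $\partial /\partial T_j$ is a finite combination of the $\partial /\partial t_{a,i}$.
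The substitution is {\it trivial} if $\tau (\bs (n),A\T )$ is independent of $n$ and $\T$
for all $\tau$.

We say that type $\bk$ {\it solves large BKP} if some nontrivial substitution sends every
$\tau$ to the even part of a large BKP tau-function. The values at odd $n$ are left free,
which makes the negative part of the following theorem stronger.

\begin{theorem}\label{th:main}
The hierarchy of type $\bk$ solves large BKP if and only if $N=2$ or $N=4$.
For every nontrivial substitution that achieves this, the step $\bd =\bs (n+2)-\bs (n)$ is
independent of $n$. Up to the sign of $\bd$ and the order of the components, exactly the
following steps occur:
\[
\begin{array}{c|c|c|c|c|c}
\bk &(1,1)&(2,2)&(3,1)&(2,1,1)&(1,1,1,1)\\ \hline
\bd &(1,-1)&(2,-2)&(1,-1)&(2,-1,-1)&(1,1,-1,-1)\\
&(2,-2)&&&(0,1,-1)&
\end{array}
\]
\end{theorem}

\begin{corollary}
The $M\times M$ matrix Toda chain solves large BKP exactly for $M=1,2$. The bigraded Toda
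hierarchy does so exactly for the types $(1,1)$, $(2,2)$, $(3,1)$, $(1,3)$.
\end{corollary}

The substitutions for four sheets are explicit. Put $\rho_j=(-1)^{j(j-1)/2}$.

\begin{theorem}\label{th:four}
Let $\tau$ be any tau-function of type $\bk$, and let $j=\lfloor n/2\rfloor$. Define $\tB$
by \eqref{sub} with the following data, all times not listed being zero:
\[
\begin{array}{c|c|c|c|c}
&\bk &\bs (n)&\bt =A\T &G\\ \hline
{\rm (a)}&(2,2)&(n,-n)&t_{1,2i}=T_i&1\\
{\rm (b)}&(1,1,1,1)&(n-j,\,j,\,j-n,\,-j)&t_{1,i}=t_{2,i}=T_i&1\\
{\rm (c)}&(2,1,1)&(n,\,j-n,\,-j)&t_{1,2i}=T_i&\rho_j\\
{\rm (d)}&(3,1)&(j,-j)&t_{1,i}=-T_i\ (3\nmid i),\ \ t_{1,i}=2T_i\ (3\mid i)&\rho_j\\
{\rm (e)}&(2,1,1)&(0,j,-j)&t_{1,2i-1}=T_{2i-1},\ \ t_{2,i}=-t_{3,i}=T_{2i}&\rho_j
\end{array}
\]
In cases {\rm (a)--(c)} the formula, used for all $n\in\ZZ$, gives a large BKP
tau-function. In cases {\rm (d)} and {\rm (e)} it gives the even part of one, and an odd
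part is supplied by Lemma \ref{lem:odd}.
\end{theorem}

Theorem \ref{th:Z} follows from case (b) applied to a diagonal solution
(Section \ref{sec:ex}). We also show that the $2\times 2$ chain, with all its times kept,
solves the 3-component DKP hierarchy (Proposition \ref{prop:3}).

\begin{remark}
The isomorphism $\mathfrak{sl}_4\cong\mathfrak{so}_6$ suggests that four sheets should be
special; a geometric analogue is Recillas' theorem on tetragonal Jacobians \cite{R74}.
We implement the isomorphism by applying the bilinear relation twice. After that we use
the idea of \cite{A21,Z26} of inserting a suitable function of the spectral parameter.
The other types are excluded by a separate argument, based on multi-soliton solutions.
\end{remark}

\section{Toda lattice and multi-component reductions}

We write $\xi (\T ,z)=\sum_{i\geq 1}T_iz^i$ and
$[z^{-1}]=\{z^{-1},z^{-2}/2,\dots \}$, and $\res_z$ is the coefficient of $z^{-1}$.
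Tau-functions are formal power series in the times and may vanish at some lattice points.
Identities are read coefficientwise in the times, each coefficient being a Laurent series
in $z^{-1}$.

Let $\bt_a=\{t_{a,1},t_{a,2},\dots\}$, let $\be_a$ be the standard basis of $\ZZ^r$, and
put $|\bs |=\sum_a s_a$. We set $\tau (\bs ,\bt )=0$ for $|\bs |\neq 0$. The $r$-component
KP hierarchy is the relation \cite{KL23}
\begin{equation}\label{KP}
\sum_{a=1}^r\epsilon_a\res_z z^{m_a-2}e^{\xi (\bt_a-\bt_a',z)}\,
\tau (\bs -\be_a,\bt -[z^{-1}]_a)\,\tau (\bs '+\be_a,\bt '+[z^{-1}]_a)=0
\end{equation}
for all $\bs ,\bs ',\bt ,\bt '$. Here $[z^{-1}]_a$ shifts only $\bt_a$, and
\[
\bm =\bs -\bs ',\qquad \epsilon_a=\epsilon_a(\bm )=(-1)^{m_1+\dots +m_{a-1}}.
\]
The reduction of type $\bk$ is the condition
\begin{equation}\label{red}
\sum_{a=1}^r\frac{\partial\tau}{\partial t_{a,ik_a}}=0,\qquad i\geq 1 .
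\end{equation}
Both equations are invariant under translations of $\bs$ and under multiplication of $\tau$
by $\prod_a u_a^{s_a}$ with constants $u_a\neq 0$. Components $a$ and $a+1$ may be
interchanged at the cost of the factor $(-1)^{s_as_{a+1}}$. For $r=2$, the function
$\tL (j,\bt_1,\bt_2)=\rho_j\tau ((j,-j),\bt )$ is the usual tau-function of the 2D Toda
lattice.

A {\it point} is a pair $P=(a,p)$. It lies over $\lambda =p^{k_a}$, so there are $N$ points
over each $\lambda\neq 0$. Put $[P]=[p^{-1}]_a$ and $\xi_P=\xi (\bt_a-\bt_a',p)$.
The sum of $[P]$ over all points over $\lambda$ shifts each $t_{a,ik_a}$ by $\lambda^{-i}/i$
and fixes the other times. Hence \eqref{red} gives
\begin{equation}\label{triv}
\tau \Bigl(\bs ,\bt +\sum_{P\ {\rm over}\ \lambda}[P]\Bigr)=\tau (\bs ,\bt ).
\end{equation}

\begin{lemma}\label{lem:two}
Let $\tau$ be of type $\bk$. For every polynomial $g(\lambda )$,
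\begin{multline}\label{two}
\res_\lambda \frac{g(\lambda )}{\lambda^2}\sum_{\{P,Q\}}K_{PQ}\,e^{\xi_P+\xi_Q}\,
\tau (\bs -\be_a-\be_b,\bt -[P]-[Q])\\
\times\tau (\bs '+\be_a+\be_b,\bt '+[P]+[Q])=0 .
\end{multline}
The sum is over unordered pairs of distinct points $P=(a,p)$, $Q=(b,q)$ over $\lambda$, and
\[
K_{PQ}=\frac{\epsilon_a\epsilon_b}{k_ak_b}\,p^{m_a-1}q^{m_b-1}
(p^{-1}-q^{-1})^{2\delta_{ab}} .
\]
By linearity, $g$ may also be a power series in the times with coefficients polynomial
in $\lambda$.
\end{lemma}

\begin{proof}
On functions $F(\bs ,\bt ;\bs ',\bt ')$ define
\[
S_PF=\frac{\epsilon_a}{k_a\lambda}\,p^{m_a-1}e^{\xi_P}
F(\bs -\be_a,\bt -[P];\bs '+\be_a,\bt '+[P]),\qquad
S(\lambda )=\sum_{P\ {\rm over}\ \lambda}S_P .
\]
Take $F=\tau (\bs ,\bt )\tau (\bs ',\bt ')$. Applying the operator in \eqref{red} to
\eqref{KP} inserts $z^{ik_a}$ into the $a$-th term. These relations, for $i\geq 0$, say
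that $S(\lambda )F$ has no negative powers of $\lambda$.

Let $P$ lie over $\lambda$ and $Q$ over $\lambda '$. In $S_PS_Q$ the outer operator changes
$\bm$ by $-2\be_a$ and $\bt -\bt '$ by $-2[P]$. This does not affect $\epsilon_b$.
For $a=b$ it produces the factor $q^{-2}(1-q/p)^2=(p^{-1}-q^{-1})^2$, which is symmetric.
Thus $S(\lambda )S(\lambda ')F$ is symmetric in $\lambda ,\lambda '$. It has no negative
powers of $\lambda '$, so each of its coefficients is a polynomial in $\lambda$ and
$\lambda '$. Put $\lambda '=\lambda$. The terms with $P=Q$ vanish, and \eqref{two} follows.
\end{proof}

We also need the standard soliton solutions, obtained by applying the vertex operators of
\cite{JM83,KL23} to $\tau =\delta_{\bs ,0}$. A {\it soliton} is an ordered pair of distinct
points $P_i=(a_i,p_i)$, $Q_i=(b_i,q_i)$ over the same $\lambda_i$. Its charge is
$\be_{a_i}-\be_{b_i}$ and its phase is $\eta_i=\xi (\bt_{a_i},p_i)-\xi (\bt_{b_i},q_i)$.
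For a finite family of solitons with $P_i\neq Q_j$ for all $i,j$, and any constants $c_i$,
the function
\begin{equation}\label{sol}
\tau (\bs ,\bt )=\sum_{I\ {\rm of\ total\ charge}\ \bs}\ \prod_{i\in I}c_ie^{\eta_i}
\prod_{i<j\in I}C_{ij}
\end{equation}
is a tau-function of type $\bk$. Here $I$ runs over subfamilies, and
\begin{equation}\label{C}
C_{ij}=C_{ji}=\pm\,
\frac{(p_i-p_j)^{\delta_{a_ia_j}}(q_i-q_j)^{\delta_{b_ib_j}}}
{(p_i-q_j)^{\delta_{a_ib_j}}(q_i-p_j)^{\delta_{b_ia_j}}},\qquad i<j .
\end{equation}
The sign depends only on $a_i,b_i,a_j,b_j$, and is $+$ when these four labels coincide.
Nothing else about the signs will be used.

\section{Large BKP}

For a function $\sigma (n,\T )$ put
\[
R_\pm =\res_z z^{\pm (n-n')-2}e^{\pm\xi (\T -\T ',z)}\,
\sigma (n\mp 1,\T \mp [z^{-1}])\,\sigma (n'\pm 1,\T '\pm [z^{-1}]).
\]
Then $\sigma$ is a large BKP tau-function if, for all $n,n',\T ,\T '$,
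\begin{equation}\label{BKP}
R_++R_-=\tfrac12\bigl(1-(-1)^{n-n'}\bigr)\,\sigma (n,\T )\,\sigma (n',\T ').
\end{equation}
For odd $n$ and $n'$ this involves only the even part of $\sigma$ and is the DKP hierarchy.
The following fact is standard in the spinor picture of \cite{KL98}.

\begin{lemma}\label{lem:odd}
Define operators $\psi_i,\psi_i^*$ by
\begin{align*}
\textstyle\sum_i z^i\,\psi_i\sigma (n,\T )&=z^{n-1}e^{\xi (\T ,z)}\sigma (n-1,\T -[z^{-1}]),\\
\textstyle\sum_i z^{-i-1}\psi_i^*\sigma (n,\T )&=z^{-n-1}e^{-\xi (\T ,z)}\sigma (n+1,\T +[z^{-1}]),
\end{align*}
and let $\phi =\psi_0+\psi_0^*$. If $\sigma\neq 0$ is supported on even $n$ and solves DKP,
then $\sigma +\phi\sigma$ solves large BKP, and its odd part $\phi\sigma$ is nonzero.
\end{lemma}

\begin{proof}
These operators obey the canonical anticommutation relations. In particular $\phi^2=1$, so
$\phi\sigma\neq 0$. The left side of \eqref{BKP} is $\Omega (\sigma\otimes\sigma )$ with
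$\Omega =\sum_i(\psi_i\otimes\psi_i^*+\psi_i^*\otimes\psi_i)$. We have
$\{\Omega ,\phi\otimes 1\}=1\otimes\phi$ and $\{\Omega ,1\otimes\phi\}=\phi\otimes 1$.
Since $\Omega (\sigma\otimes\sigma )=0$, the operator $\Omega$ interchanges
$\phi\sigma\otimes\sigma$ and $\sigma\otimes\phi\sigma$ and annihilates
$\phi\sigma\otimes\phi\sigma$. This is \eqref{BKP} for $\sigma +\phi\sigma$.
\end{proof}

Let $D_i$ be the Hirota derivatives in $\T$, let $\tilde D=\{D_1,D_2/2,\dots\}$, and define
$\chi_l$ by $e^{\xi (\T ,z)}=\sum_l\chi_l(\T )z^l$. With $\sigma_n=\sigma (n,\T )$ and $n$
even, DKP contains the equations \cite{HO91,AHM99}
\begin{gather}
\bigl(\chi_{l+1}(\tilde D)-\tfrac12D_1D_l\bigr)\,\sigma_n\cdot\sigma_n
=\chi_{l-3}(\tilde D)\,\sigma_{n+2}\cdot\sigma_{n-2},\qquad l\geq 3,\label{Hl}\\
(D_1^3-3D_1D_2+2D_3)\,\sigma_{n+2}\cdot\sigma_n=0 .\label{H2}
\end{gather}
To obtain them, replace $\T ,\T '$ in \eqref{BKP} by $\T \pm\mathbf{Y}$. Then \eqref{Hl} is
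the coefficient of $Y_l$ at the sites $(n+1,n-1)$, and \eqref{H2} is the coefficient of
$Y_1Y_3$ at $(n+1,n+1)$. For $l=3$, equation \eqref{Hl} reads
\begin{equation}\label{H1}
(D_1^4+3D_2^2-4D_1D_3)\,\sigma_n\cdot\sigma_n=24\,\sigma_{n+2}\sigma_{n-2}.
\end{equation}

\section{Proof of the main theorems}

\subsection{Four sheets}

We first prove Theorem \ref{th:four}. For $N=4$ the complement of a pair of points is again
a pair. By \eqref{triv}, complementary pairs shift the times in opposite directions. This
is how the two terms $R_\pm$ arise from \eqref{two}. Below, $R_\pm$ are formed from
$\sigma (n,\T )=\tau (\bs (n),A\T )$, without the factor $G$. We write
$\sigma\sigma '=\sigma (n,\T )\sigma (n',\T ')$ and $j'=\lfloor n'/2\rfloor$, and we put
$\bt =A\T$, $\bt '=A\T '$ in \eqref{two}.

In cases (a)--(c), two of the points over $\lambda$ have $\xi_P=\xi (\T -\T ',\lambda )$;
call them upper. The two lower points have $\xi_P=0$. For the upper pair,
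$[P]+[Q]=A[\lambda^{-1}]$, and the vector $\mathbf{u}=\be_a+\be_b$ satisfies
$\bs (n+2)-\bs (n)=2\mathbf{u}-\bk$. Choose
\[
g=e^{-\xi (\T -\T ',\lambda )},\qquad \bs =\bs (n-1)+\mathbf{u},\qquad
\bs '=\bs (n'+1)-\mathbf{u},
\]
so that $\bm =\bs (n+1)-\bs (n'+1)+\bk$. The upper pair has $K=\pm\lambda^{n-n'}$ and
contributes $\pm R_+$. The lower pair has $K=\pm\lambda^{n'-n}$ and contributes $\pm R_-$.

For the four mixed pairs, $g$ cancels the exponential. In each case below their weights $K$
have degree at most one in $\lambda$, where $p$ is given degree $1/k_a$. So only weights of
degree one contribute, and in those terms the shifts $[P]+[Q]$ can be dropped.

\medskip\noindent{\it Case} (a). Here $\bm =(2+n-n',\,2-n+n')$. The upper and lower pairs
both have the sign $(-1)^{n-n'-1}$. The mixed weights
$\frac14(-1)^{m_1}p^{m_1-1}q^{m_2-1}$ have degree one. Their sum is $-\lambda$ for odd
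$n-n'$ and zero otherwise, and it multiplies $\sigma\sigma '$. This gives \eqref{BKP}.

\medskip\noindent{\it Case} (b). Here $m_1+m_3=m_2+m_4=2$ and $m_1+m_2=n-n'+2$. Hence
\[
\epsilon_1\epsilon_2=\epsilon_3\epsilon_4=(-1)^{m_1},\qquad
\epsilon_1\epsilon_4=\epsilon_2\epsilon_3=(-1)^{m_2}.
\]
The pair $\{1,4\}$ has degree one if $n$ is even and $n'$ is odd. The pair $\{2,3\}$ has
degree one if $n$ is odd and $n'$ is even. In both situations the lattice arguments are
$\bs (n)$ and $\bs (n')$, and $(-1)^{m_2}=-(-1)^{m_1}$. All other mixed weights have degree
at most zero. Dividing by $(-1)^{m_1}$ gives \eqref{BKP}.

\medskip\noindent{\it Case} (c). Here $m_1=n-n'+2$ and $m_2=1-j+j'$. The mixed weights
involving components $2$ and $3$ have degrees $\frac12(1+m_2-m_3)$ and
$\frac12(1-m_2+m_3)$, where $m_2-m_3=(n-2j)-(n'-2j')$. We obtain
\[
(-1)^{n-n'-1}R_+-(-1)^{j-j'}R_-=\kappa\,\sigma\sigma ',
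\]
with $\kappa$ as in the table below. The last two columns give the factors that $R_\pm$
acquire, relative to $\sigma\sigma '$, when $\sigma$ is multiplied by $\rho_j$. They follow
from $\rho_{j+1}=(-1)^j\rho_j$.
\[
\begin{array}{cc|c|cc}
n&n'&\kappa &R_+&R_-\\ \hline
\text{even}&\text{even}&0&(-1)^{j-1}&(-1)^{j'-1}\\
\text{odd}&\text{odd}&0&(-1)^{j'}&(-1)^{j}\\
\text{odd}&\text{even}&1&1&(-1)^{j+j'-1}\\
\text{even}&\text{odd}&(-1)^{j+j'-1}&(-1)^{j+j'-1}&1
\end{array}
\]
In every row the result is \eqref{BKP} for $\rho_j\sigma$.

\medskip\noindent{\it Case} (d). Let $n=2j+1$, $n'=2j'+1$, and take $\bs =(j+2,-j)$,
$\bs '=(j'-1,-j'-1)$. Let $\varepsilon$ be a primitive cube root of unity and
$\nu_i=\varepsilon^i+\varepsilon^{2i}$, so that $t_{1,i}=\nu_iT_i$. Each root $z$ of
$z^3=\lambda$ gives two complementary pairs:
\[
\begin{array}{lll}
\{(1,\varepsilon z),(1,\varepsilon^2z)\}:&K=-\frac13z^{n-n'+2},&
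\xi_P+\xi_Q=\sum_i\nu_i^2(T_i-T_i')z^i,\\[4pt]
\{(1,z),(2,\lambda )\}:&K=-\frac13(-1)^{j-j'}z^{n'-n+2},&
\xi_P+\xi_Q=\sum_i\nu_i(T_i-T_i')z^i.
\end{array}
\]
For the first pair $[P]+[Q]=A[z^{-1}]$. The function
$g=\exp \bigl(-\sum_i(\nu_i+1)(T_i-T_i')z^i\bigr)$ depends only on $\lambda$. Since
$\nu_i^2=\nu_i+2$, it turns the two exponentials into $e^{\pm\xi (\T -\T ',z)}$. Using
$\res_\lambda\lambda^{-2}\sum_{z^3=\lambda}f(z)=3\res_z z^{-4}f(z)$, we get
\begin{equation}\label{dkp}
R_++(-1)^{j-j'}R_-=0 .
\end{equation}
This is the DKP relation for $\rho_j\sigma$.

\medskip\noindent{\it Case} (e). With $n,n'$ as in (d), take $g=1$, $\bs =(1,j+1,-j)$ and
$\bs '=(-1,j',-j'-1)$. For $z^2=\lambda$, the pairs $\{(1,z),(2,\lambda )\}$ and
$\{(1,-z),(3,\lambda )\}$ have weights $\frac12z^{n-n'+1}$ and
$\frac12(-1)^{j-j'}z^{n'-n+1}$, and exponentials $e^{\pm\xi (\T -\T ',z)}$. By \eqref{red},
the shift of the first pair acts as $A[z^{-1}]$. The remaining two pairs have no
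exponential and have weights of degree zero, so they do not contribute. We again obtain
\eqref{dkp}. This proves Theorem \ref{th:four}.

\medskip
A tau-function of type $(1,1)$ is also of type $(2,2)$. Placed in components $2,3$ and
multiplied by $\delta_{s_1,0}$, it is also of type $(2,1,1)$. So (a) and (e) give the two
steps listed for $(1,1)$; the second is the embedding by even flows of \cite{KP08}.
Thus all seven steps in Theorem \ref{th:main} occur.

The same lemma gives the statement with all times present. The 3-component DKP hierarchy
\cite{KL98} is the relation
$\sum_{i=1}^3\epsilon_i(\mathbf{n}-\mathbf{n}')(R_+^{(i)}+R_-^{(i)})=0$ for
$\mathbf{n},\mathbf{n}'\in\ZZ^3$ with odd sums, where $R^{(i)}_\pm$ act on the variables
$(n_i,\T_i)$.

\begin{proposition}\label{prop:3}
Let $\tau$ be of type $\bk =(1,1,1,1)$ and put $\mathbf{f}_i=\be_1+\be_{i+1}-\bk /2$,
$i=1,2,3$. Then $(-1)^{s_1s_3}\tau (\bs ,\bt )$, with $\bs =\sum_in_i\mathbf{f}_i$,
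$\bt_a=\sum_i(\mathbf{f}_i)_a\T_i$ and $n_1+n_2+n_3$ even, solves the 3-component DKP
hierarchy.
\end{proposition}

\begin{proof}
In \eqref{two} take $g=1$, $\bs =\sum n_i\mathbf{f}_i+\bk /2$ and
$\bs '=\sum n_i'\mathbf{f}_i-\bk /2$, where $\mathbf{n},\mathbf{n}'$ have odd sums. The
$\mathbf{f}_i$ are orthonormal and orthogonal to $\bk$. Hence $m_1+m_{i+1}=n_i-n_i'+2$, and
the pair $\{1,i+1\}$ and its complement give $R_+^{(i)}$ and $R_-^{(i)}$ up to sign.

Apart from a common sign, the factor $(-1)^{s_1s_3}$ multiplies a term by $(-1)^{m_3}$ if
its pair contains $1$, and by $(-1)^{m_1}$ if its pair contains $3$. Complementary pairs
then have equal signs, namely $(-1)^{m_1+m_3}$, $(-1)^{m_2+m_3}$, $(-1)^{m_1+m_2}$ for
$i=1,2,3$. These are $(-1)^{m_1+m_3}\epsilon_i(\mathbf{n}-\mathbf{n}')$.
\end{proof}

\subsection{Conditions on solitons}

From now on $\bk$ is arbitrary, and \eqref{sub} is a substitution that always gives a
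solution of DKP. We must show that it is trivial or has one of the listed steps.

For $P=(a,p)$ define $h_j(P)$ by $\xi ((A\T )_a,p)=\sum_jT_jh_j(P)$. On each component,
$h_j$ is a polynomial in $p$ without constant term. To a soliton $(P,Q)$ we attach the vector
\[
\omega =(x,y,w)=\bigl(h_j(P)-h_j(Q)\bigr)_{j=1,2,3}.
\]
We draw the soliton as an arrow $a\to b$. It is a point of the curve
$\Gamma_{ab}=\{p^{k_a}=q^{k_b}\}$, which is the union of the {\it branches}
$p=\theta^{k_b}$, $q=\zeta\theta^{k_a}$, $\zeta^{k_b}=1$. On a branch, $\omega$ is a
polynomial in $\theta$ that vanishes at $\theta =0$. Polynomial identities that hold for
generic solitons hold on the whole of these curves, and in particular at $\theta =0$.

Fix an even $n$, insert \eqref{sub} into \eqref{H1} and \eqref{H2}, and put $\T =0$. By the
Leibniz rule, $G$ adds to each Hirota polynomial a linear combination of its derivatives.
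In \eqref{H1} only derivatives of even order appear. Writing $x,y,w$ for $D_1,D_2,D_3$, we get
the polynomials
\[
x^4+3y^2-4xw+\alpha_1x^2+\alpha_2,\qquad
x^3-3xy+2w+3\alpha_3(x^2-y)+\alpha_4x+\alpha_5 .
\]
Take $y-\alpha_3x$ and $w-\frac32\alpha_3y+\frac12\alpha_4x$ as the new $y$ and $w$, both here
and in $\omega$. This removes $\alpha_3$ and $\alpha_4$, and in the first polynomial it changes
only $\alpha_1$. Thus, at $\bt =0$,
\begin{align}
(\Phi (D)+\Phi_0)\,\tau (\bs (n))\cdot\tau (\bs (n))&=2\gamma\,\tau (\bs (n+2))\,\tau (\bs (n-2)),
\label{I}\\
(\Pi (D)+\Pi_0)\,\tau (\bs (n+2))\cdot\tau (\bs (n))&=0,\label{II}
\end{align}
where
\[
\Phi =\tfrac1{12}(x^4+3y^2-4xw)-\beta^2x^2,\qquad \Pi =x^3-3xy+2w .
\]
The constants $\beta ,\Phi_0,\Pi_0$ and $\gamma\neq 0$ do not depend on $\tau$.

Some translate of a solution \eqref{sol} is nonzero at both points $\bs (n\pm 2)$.
Multiplying it by $\prod u_a^{s_a}$ in \eqref{I} shows that
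$\bs (n+2)+\bs (n-2)=2\bs (n)$. Since $n$ was arbitrary, the step $\bd$ is constant.
By translation invariance, $\bs (n)$ in \eqref{I} and \eqref{II} may be replaced by any
lattice point.

\begin{lemma}\label{lem:zero}
If $\bd =0$, the substitution is trivial.
\end{lemma}

\begin{proof}
Take two points $(P,Q)$, $(P',Q')$ on a branch of $\Gamma_{ab}$, $a\neq b$. The solitons
$(P,Q)$ and $(Q',P')$ give $\tau (0,\bt )=1+ce^{\eta -\eta '}$ with arbitrary $c$.
Equations \eqref{I} and \eqref{II} then give $\Phi (\omega -\omega ')=0$ and
$(x-x')(y-y')=0$. If $x\not\equiv 0$ on the branch, then $y=y'$ and
\[
4(w-w')=(x-x')^3-12\beta^2(x-x').
\]
Applying $\partial_\theta\partial_{\theta '}$ gives a contradiction. So $x\equiv 0$.

Hence $G(n,\T )\bigl(1+c\exp\sum_j\kappa_jT_j\bigr)$ solves DKP for all $c$, where
$\kappa_j=h_j(P)-h_j(Q)-h_j(P')+h_j(Q')$ and $\kappa_1=0$. Suppose $j\geq 2$ is the first index
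with $\kappa_j\neq 0$. In \eqref{Hl} with $l=2j-1$ and $\T =0$, subtract twice the coefficient
of $c^0$ from that of $c^1$. Each Hirota polynomial $H(D)$ is replaced by
$H(D+\kappa )+H(D-\kappa )-2H(D)$. This annihilates every monomial with at most one factor of
index $\geq j$. The only other monomial present is $D_j^2/(2j^2)$ on the left side. So
$\kappa_j^2\,G(n,0)^2=0$, a contradiction.

Therefore $h_j(P)=h_j(Q)$ whenever $P,Q$ lie over the same $\lambda$ in different components.
As $r\geq 2$, the function $h_j$ is one and the same polynomial in $\lambda$ on all components.
By \eqref{red}, $\tau (\bs ,A\T )$ does not depend on $\T$.
\end{proof}

Assume now that $\bd\neq 0$. The solution $\delta_{\bs ,0}$ gives $\Phi_0=0$. Call a family of
solitons {\it acyclic} if its arrows contain no loop and no directed cycle. Then no nonempty
subfamily has charge zero. A {\it packet} is an acyclic family of total charge $\bd$. Write
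$\omega_I=\sum_{i\in I}\omega_i$. Insert \eqref{sol} into \eqref{I} and \eqref{II} and take
the coefficient of $\prod_ic_i$. This gives three conditions.

\begin{itemize}
\item[(A)] For every packet $I$, $\Pi (\omega_I)=0$. This is \eqref{II} at $\bs =0$; putting
all $\theta_i=0$ shows that $\Pi_0=0$.
\item[(B)] For an acyclic family of charge $2\bd$ with all $C_{ij}\neq 0$,
\[
\sum_{\{I,J\}}\frac{\Phi (\omega_I-\omega_J)}{\prod_{i\in I,\,j\in J}C_{ij}}=\gamma ,
\]
where the sum is over its splittings into two packets. This is \eqref{I} at $\bs =\bd$.
\item[(C)] If $a\neq b$ and $\bd\neq\pm (\be_a-\be_b)$, then $\Phi (\omega )=0$ on
$\Gamma_{ab}$. For two loops, $C_{12}\Phi (\omega_1+\omega_2)+\Phi (\omega_1-\omega_2)=0$.
Both statements come from \eqref{I} at $\bs =0$. For the first, use arrows $a\to b$ and
$b\to a$ and put $\theta_2=0$.
\end{itemize}

Put $v=(x^2-y)/2$. If $\Pi (\omega )=0$, then $\omega =(x,\,x^2-2v,\,x^3-3xv)$. For vectors of
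this form, direct expansion gives
\begin{gather}
\Phi (\omega -\omega ')=(v-v')^2+(x-x')(xv'-x'v)-\beta^2(x-x')^2,\label{Res}\\
\Pi (\omega_1+\omega_2+\omega_3)=6\sum_{i<j}(x_iv_j+x_jv_i)+6x_1x_2x_3 .\nonumber
\end{gather}
Putting all but one, two or three of the $\theta_i$ equal to zero in (A), we find that
distinct arrows $1,2,3$ of a packet satisfy
\begin{equation}\label{pack}
\Pi (\omega_1)=0,\qquad x_1v_2+x_2v_1=0,\qquad x_1x_2x_3=0
\end{equation}
at arbitrary points of their curves. Call an arrow $a\to b$ {\it active} if $x\not\equiv 0$ on
$\Gamma_{ab}$. By \eqref{pack}, {\it a packet has at most two active arrows}.

Write $\langle x\rangle =(x,x^2,x^3)$. For $\beta =0$, the right side of \eqref{Res} is the
resultant of $Z^2-xZ+v$ and $Z^2-x'Z+v'$. Hence, with $x_{ij}=x_i-x_j$,
\begin{equation}\label{four}
\Phi \bigl(\langle x_1\rangle +\langle x_2\rangle -\langle x_3\rangle -\langle x_4\rangle\bigr)
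=x_{13}x_{14}x_{23}x_{24}.
\end{equation}

\begin{lemma}\label{lem:lin}
Suppose that $\beta =0$ and that $\omega =\langle f(p)\rangle$ on some $\Gamma_{ab}$,
$a\neq b$, for a polynomial $f$. Then $f$ is a polynomial in $\lambda =p^{k_a}$ or a multiple
of $p$.
\end{lemma}

\begin{proof}
If $f$ is not a polynomial in $\lambda$, choose $\zeta$ with $\zeta^{k_a}=1$ and
$f(\zeta p)\not\equiv f(p)$. Take two loops at $a$ with coordinates $p_i$ and $q_i=\zeta p_i$.
Comparing both points of a loop with one point of component $b$ gives
$\omega_i=\langle f(p_i)\rangle -\langle f(q_i)\rangle$. By (C) and \eqref{four},
\[
\frac{(p_1-p_2)(q_1-q_2)}{(p_1-q_2)(q_1-p_2)}
=\frac{(f(p_1)-f(p_2))(f(q_1)-f(q_2))}{(f(p_1)-f(q_2))(f(q_1)-f(p_2))}.
\]
As $p_1\to\infty$, the left side is $1+(q_2-p_2)(1-\zeta^{-1})p_1^{-1}+\dots$, and the right
side is $1+O(p_1^{-\deg f})$. So $\deg f=1$, and $f(0)=0$ completes the proof.
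\end{proof}

Replacing $\bd ,h_j$ by $-\bd ,-h_j$ and reversing all arrows preserves the form of (A)--(C).
We use this symmetry twice below. Let $L$ be the sum of the positive entries of $\bd$.

\subsection{Steps with $L=1$}

Let $\bd =\be_a-\be_b$, $k=k_a$ and $l=k_b$. A single arrow $a\to b$ is a packet, so
$\Pi (\omega )=0$ on $\Gamma_{ab}$. Apply (B) to two such arrows and absorb the sign of
$C_{12}$ in $\gamma$. The right side of \eqref{Res} then equals $\gamma (p-p')(q-q')$.
Put $V_\pm =v\pm\beta x$. Setting $\theta '=0$, and then subtracting the terms that depend on
one point only, we get
\begin{gather}
V_+V_-=\gamma pq,\label{diag}\\
(x-x')(xv'-x'v)=V_+V_-'+V_-V_+'-\gamma (pq'+qp').\label{off}
\end{gather}

\medskip\noindent{\it One branch.} Let both points lie on the same branch. By \eqref{diag},
$V_\pm$ are monomials in $\theta$. So the right side of \eqref{off} is homogeneous of degree
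$k+l$ in $(\theta ,\theta ')$. There are two possibilities.

(i) Both sides of \eqref{off} vanish. Then $x$ and $v$ are linearly dependent, so $V_+$ and
$V_-$ are proportional. The vanishing of the right side gives $k=l$, and $x,v$ are multiples
of $p$.

(ii) They do not vanish. Then $\beta =0$. Indeed, otherwise
$xv'-x'v=(V_+V_-'-V_-V_+')/(2\beta )$ has degree $k+l$, and every term on the left has higher
degree. So $v$ is a monomial. Also $x$ is a monomial, because $x-x'$ divides a nonzero
homogeneous polynomial. Comparing degrees gives $v=\kappa x^2$ with $\kappa\neq 0$, and
\eqref{off} becomes
\[
\gamma (pq'+qp')=\kappa (xx'^3+x^3x')+2\kappa (\kappa -1)x^2x'^2 .
\]
Hence $\kappa =1$ and $k/l$ is $3$ or $1/3$. By symmetry we may assume $k=3l$. Then $x$ is a
nonzero multiple of $p$.

\medskip\noindent{\it Two branches.} The ratio $k/l$ decides between (i) and (ii), so the same
possibility holds on all branches. Now let the two points lie on arbitrary branches.

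In case (i), the left side of \eqref{off} is cubic in $(p,p')$ and the right side is quadratic,
so both vanish. Then $x,v$ are linearly dependent on all of $\Gamma_{ab}$, and the kernel
$pq'+qp'$ has rank one. So $q/p$ is constant on $\Gamma_{ab}$, which means $k=l=1$.

In case (ii), $v=x^2$ everywhere, and the part of \eqref{off} of degree $l$ in $\theta$ is
$xx'^3=\gamma pq'$. So $x/p$ and $x^3/q$ are constant on $\Gamma_{ab}$. Then $q/p^3$ is
constant, which means $(k,l)=(3,1)$.

\medskip\noindent{\it Further components.} Suppose there is a third component $c$. Take points
$P$, $R=(c,u)$, $Q$ in the components $a,c,b$ over the same $\lambda$, with coordinates that
are monomials in a parameter $\theta$. Let $\omega_1$, $\omega_2$ and
$\omega =\omega_1+\omega_2$ belong to $(P,R)$, $(R,Q)$ and $(P,Q)$. Then
\[
x=x_1+x_2,\qquad v=v_1+v_2+x_1x_2 .
\]
The arrows $a\to c\to b$ form a packet. By \eqref{pack}, (C) and \eqref{Res}, we have
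$x_1v_2+x_2v_1=0$ and $v_i^2=\beta^2x_i^2$. So $v_1=\beta x_1$ and $v_2=-\beta x_2$ for a
suitable choice of the sign of $\beta$. Equation \eqref{diag} becomes
\[
\gamma pq=x_1x_2(x_1-2\beta )(x_2+2\beta ).
\]
All four factors must be nonzero monomials in $\theta$, and $x_1,x_2$ vanish at $\theta =0$.
Hence $\beta =0$, $\omega_i=\langle x_i\rangle$ and $v=x_1x_2$. In particular,
\begin{equation}\label{quad}
x_2^2-xx_2+v=0 .
\end{equation}

If $(k,l)=(3,1)$, then $x$ is a fixed nonzero multiple of $p$ and $v=x^2$. For fixed $R$ and
$Q$, equation \eqref{quad} is a quadratic equation for $p$ that holds for all three cube roots
of $\lambda$. This is impossible, so $\bk =(3,1)$.

If $(k,l)=(1,1)$, take $\theta =u$. Both $x_1x_2$ and $x_1+x_2$ are multiples of
$\lambda =u^{k_c}$. The monomials $x_1,x_2$ have positive degrees with sum $k_c$, so
$x_1=-x_2$ and $x_2$ has degree $k_c/2$. Lemma \ref{lem:lin}, applied to $\Gamma_{cb}$, gives
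$k_c=2$. Moreover, the values of $x_2$ at the two points $R$ over $\lambda$ are the two square
roots of $-v$. If there were a fourth component $c'$, the same would hold for it. Choosing
opposite roots in $c$ and $c'$ would show that $c\to c'$ is active. The packet
$a\to c\to c'\to b$ would then have three active arrows. So $\bk$ is $(1,1)$, or it is
$(2,1,1)$ with $\bd =\pm (0,1,-1)$.

\subsection{Steps with $L\geq 2$}

Now (C) gives $\Phi (\omega )=0$ on every $\Gamma_{ab}$ with $a\neq b$. Put $\mu_a=d_a/k_a$.

\begin{lemma}\label{lem:act}
If $a\neq b$ and the arrow $a\to b$ is not active, then $\omega\equiv 0$ on $\Gamma_{ab}$ and
$\mu_a=\mu_b$.
\end{lemma}

\begin{proof}
Number the components so that $\mu_1\geq\dots\geq\mu_r$; we may assume $a<b$. The sums
$d_1+\dots +d_i$ are positive for $i<r$. Taking that many arrows $i\to i+1$ for each $i$ gives
a packet. Replacing one chain $a\to a+1\to\dots\to b$ by a single arrow gives a packet that
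contains $a\to b$. Thus $\Pi (\omega )=\Phi (\omega )=0$ on $\Gamma_{ab}$, and $x\equiv 0$
implies $\omega\equiv 0$.

Apply (B) to two copies of this packet at generic points, with soliton $1$ of the form
$a\to b$. Let $\lambda_1\to\infty$. The numerators stay constant. By \eqref{C}, for any packet
$J$ not containing soliton $1$,
\begin{equation}\label{growth}
\prod_{j\in J}C_{1j}\sim\pm p_1^{d_a}q_1^{-d_b},
\end{equation}
which is of order $\lambda_1^{\mu_a-\mu_b}$. If $\mu_a>\mu_b$, the left side of (B) tends to
zero, contrary to $\gamma\neq 0$.
\end{proof}

Call a component positive or negative according to the sign of $d_a$. By Lemma \ref{lem:act},
arrows from positive to negative components are active. There is a packet of $L$ such arrows,
so $L=2$. Write $\bd =\be_a+\be_{a'}-\be_b-\be_{b'}$, where $a=a'$ and $b=b'$ are allowed.

A component $c$ with $d_c=0$ would give the packet $a\to c\to b$, $a'\to b'$ with three active
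arrows. So there is no such component. If $a\neq a'$, the packet $a\to a'$, $a'\to b$,
$a'\to b'$ shows that $a\to a'$ is not active. Then $k_a=k_{a'}$, and each of $h_1,h_2,h_3$ is
the same polynomial in $\lambda$ on these two components. The same applies to $b,b'$.

Let $N_\pm$ be the numbers of sheets in the positive and negative components. We have shown
that
\[
N=N_++N_-,\qquad \mu_a=2/N_+,\qquad \mu_b=-2/N_- ,
\]
and that $\omega$ is the same function of $(p,q)$ for all arrows from positive to negative
components.

For these arrows, \eqref{pack} gives $xv'+x'v=0$ at any two points. Taking the points equal
shows that $v=0$ where $x\neq 0$, and then $v\equiv 0$. So $\omega =\langle x\rangle$, and
$\Phi (\omega )=0$ gives $\beta =0$.

Write $x=f(p)-\tilde f(q)$. The function $y=x^2$ is also a difference of a function of $p$ and
a function of $q$. Taking the mixed difference over a fixed $\lambda$ gives
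\[
\bigl(f(p)-f(\zeta p)\bigr)\bigl(\tilde f(q)-\tilde f(\zeta 'q)\bigr)=0,\qquad
\zeta^{k_a}=\zeta '^{\,k_b}=1 .
\]
So $f$ or $\tilde f$ is a polynomial in $\lambda$. By symmetry we may assume that $\tilde f$ is,
and absorb it in $f$, so that $x=f(p)$. By Lemma \ref{lem:lin}, either $f$ is a polynomial in
$\lambda$, or $a=a'$ and $f$ is a multiple of $p$.

Let $\varphi$ be the degree of $f$ in $\lambda$; in the second case $\varphi =1/N_+$. We claim
that
\begin{equation}\label{deg}
\varphi =\frac1{N_+}+\frac1{N_-}.
\end{equation}
Apply (B) to four arrows from positive to negative components such that $\{1,2\}$ and
$\{3,4\}$ are packets. By \eqref{four}, it reads
\begin{equation}\label{B4}
\frac{x_{13}x_{14}x_{23}x_{24}}{C_{13}C_{14}C_{23}C_{24}}+\dots =\gamma ,
\end{equation}
where the dots stand for the other splittings into packets, if any.

If $f$ is a monomial, every term is homogeneous in $\lambda_1,\dots ,\lambda_4$ of degree
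$4\varphi -2(\mu_a-\mu_b)$. This degree must be zero, which is \eqref{deg}. Otherwise $f$ is a
polynomial in $\lambda$ of degree at least two, and we can choose $\lambda_1\neq\lambda_2$ with
$x_1=x_2$. Then only the displayed term of \eqref{B4} survives. Letting $\lambda_3\to\infty$ and
using \eqref{growth} gives $2\varphi =\mu_a-\mu_b$, which is again \eqref{deg}.

Equation \eqref{deg} excludes $\varphi =1/N_+$. So $\varphi$ is an integer, and
$N_+=N_-\in\{1,2\}$. The value $1$ gives type $(1,1)$ with step $(2,-2)$. The value $2$ gives the
types $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ with steps $(2,-2)$, $\pm (2,-1,-1)$, $(1,1,-1,-1)$.
This completes the proof of Theorem \ref{th:main}.

\begin{remark}
The conclusion is unchanged if one tests only tau-functions that are nonzero on a prescribed
finite set of lattice points. Every solution \eqref{sol} is a limit of such solutions: add
further solitons with small coefficients.
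\end{remark}

\section{Examples}\label{sec:ex}

\subsection*{The Toda chain}

We derive Theorem \ref{th:Z} from case (b). Let $\tL_1,\tL_2$ be Toda tau-functions of type
$(1,1)$. Each depends only on the difference of its two sets of times. Put
\[
\tau \bigl((i,j,-i,-j),\bt\bigr)=\rho_{i+j}\,\tL_1(i,\bt_1-\bt_3)\,\tL_2(j,\bt_2-\bt_4),
\]
and $\tau =0$ at all other lattice points. In \eqref{KP} only the terms $a=1,3$ or only the
terms $a=2,4$ survive, and they give the bilinear relation of one of the factors. So $\tau$ is
of type $(1,1,1,1)$. Multiplication by $\rho_n$ preserves \eqref{BKP}, so by (b)
\begin{equation}\label{prod}
\tL_1(\lceil n/2\rceil ,\mathbf{U})\,\tL_2(\lfloor n/2\rfloor ,\mathbf{U})
\end{equation}
solves large BKP in the times $\mathbf{U}$.

The paper \cite{Z26} uses the parameter $z$ with $\lambda =z+z^{-1}$. Its defining relation,
written for $F(n,\T )=\hat\tau^{\rm TC}(n,\T /2)$, is
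\begin{multline}\label{TC}
\res_z g(\lambda )\Bigl(z^{n-n'-2}e^{\xi (\T -\T ',z)}F(n-1,\T -[z^{-1}])F(n'+1,\T '+[z^{-1}])\\
-z^{n'-n}e^{\xi (\T -\T ',z^{-1})}F(n,\T +[z^{-1}])F(n',\T '-[z^{-1}])\Bigr)=0
\end{multline}
for all polynomials $g$. It holds in particular for $F=1$. Define linear functions
$\mathbf{U}$ and $\ell$ of $\T$, and a factor $E$, by
\[
\xi (\mathbf{U},\lambda )=\xi (\T ,z)+\xi (\T ,z^{-1})+\ell ,\qquad
E(n,\T )=\exp\Bigl(\tfrac12\sum_kkT_k^2+n\ell\Bigr).
\]
The shift $\T\mp [z^{-1}]$ corresponds to $\mathbf{U}\mp [\lambda^{-1}]$ and
$\ell\pm\log (z/\lambda )$. Therefore
\[
E(n,\T\mp [z^{-1}])=E(n,\T )\,(z/\lambda )^{\pm n}e^{\mp\xi (\T ,z^{-1})}
(d\lambda /dz)^{-1/2}.
\]
Changing the variable in the residues now shows two things. First, \eqref{TC} says that $EF$ is
a Toda tau-function of type $(1,1)$ in the times $\mathbf{U}$. Second, $\sigma$ solves
\eqref{BKP} in the times $\T$ if and only if $E\sigma$ solves it in the times $\mathbf{U}$.

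Take $\tL_1=EF$ and $\tL_2=E$ in \eqref{prod}, and divide by $E(n,\T )$. The result is
$\exp (\frac12\sum_kkT_k^2)F(\lceil n/2\rceil ,\T )$, which is the function in
Theorem \ref{th:Z}. In terms of $\tL_1$ it has the form \eqref{sub}.

\subsection*{The first equation for type $(3,1)$}

Write $t_i=t_{1,i}$, $\bar t_i=t_{2,i}$ and $\tau_j=\tL (j,\bt_1,\bt_2)$. In case (d) the
operator in \eqref{H1} becomes
\[
(D_{t_1}^4+3D_{t_2}^2-4D_{t_1}D_{t_3})+12D_{t_1}D_{t_3}.
\]
The first part annihilates $\tau_j\cdot\tau_j$ by the KP equation. By \eqref{red}, the second
part equals $-12D_{t_1}D_{\bar t_1}$. So \eqref{H1} becomes the Toda equation
$D_{t_1}D_{\bar t_1}\tau_j\cdot\tau_j=-2\tau_{j+1}\tau_{j-1}$.

\subsection*{Block Hankel determinants}

For distinct $x_i$, consider the $2\times 2$ moments
\[
W_m=\sum_i\tilde c_i\,x_i^m\begin{pmatrix}1&b_i\\ a_i&a_ib_i\end{pmatrix},\qquad
\tilde c_i=c_ie^{\xi (\T ,x_i)} .
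\]
Up to sign conventions, the determinants $\det (W_{m+m'})_{m,m'=0}^{j-1}$ are the values at
$(j,j,-j,-j)$ of a tau-function of the $2\times 2$ chain \cite{AMV09}. For them, the even part
of case (b) can be checked independently.

Put $B_{il}=(a_l-a_i)(b_l-b_i)/(x_l-x_i)$ and $B_{ii}=0$. For a set $I$ of $2j$ indices, let
$\Delta_I(a)$ be the determinant with rows $(1,a_i,x_i,a_ix_i,\dots ,a_ix_i^{j-1})$, $i\in I$.
Okada's identity \cite{O98} states that
\[
\Delta_I(a)\Delta_I(b)=\Pf (B_{il})_{i,l\in I}\prod_{i<l\in I}(x_l-x_i).
\]
Multiply by $\prod_{i\in I}\tilde c_i$ and sum over $I$. The Cauchy--Binet formula on the left
and the minor summation formula \cite{IW95} on the right give
\[
\det (W_{m+m'})_{m,m'=0}^{j-1}
=\Pf\Bigl(\sum_{i,l}\tilde c_i\tilde c_l\,B_{il}\,x_i^mx_l^{m'}\Bigr)_{m,m'=0}^{2j-1}.
\]
The right side is a Pfaff lattice tau-function of the form studied in \cite{AHM99}.

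\section{Conclusion and outlook}

Among the reductions of type $(k_1,\dots ,k_r)$ with $r\geq 2$, exactly five, up to order,
solve large BKP through a substitution \eqref{sub}: the Toda chain and the four types with four
sheets. Within this class of substitutions, this answers the question of \cite{Z26} on
multi-component and matrix versions. The answer is not monotone in $N$, since three sheets fail
and four succeed. For a nonzero step, the obstruction already appears in the two lowest
equations \eqref{H2} and \eqref{H1}.

Several questions remain. We have listed the possible types and steps, but not all maps $A$ and
factors $G$ for a given step. Substitutions with nonlinear changes of times, or with shifts of
times depending on $n$, are not covered. It would also be natural to carry out the analogous
classification for the Gelfand--Dickey hierarchies and small BKP. Lemma \ref{lem:two} holds for
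$r=1$ as well, but the necessity argument uses the discrete variable and would have to be
replaced.

\end{document}
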